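\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\W}{\mathbf W}
\newcommand{\K}{\mathbf K}
\newcommand{\Id}{\mathbf I}
\newcommand{\ii}{\mathbf i}
\newcommand{\ww}{\mathbf w}
\newcommand{\cc}{\mathbf c}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sO}{\mathsf O}

\begin{document}

\title{Explicit solutions for the exit problem for all L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For L\'evy processes whose positive jumps have a rational Laplace transform, Fourati wrote the distribution of $(X_t,\inf_{s\le t}X_s,\sup_{s\le t}X_s)$ at an exponential time, and the solution of the two-sided exit problem, in terms of determinants indexed by roots of the L\'evy exponent. We obtain formulas of this type with no assumption on the L\'evy measure. The determinants are infinite and are indexed by the zeros of one explicit entire function. In general they are summed with an Abel factor. In the exit formulas this factor can be dropped, with convergence in mean square over the starting point, for every process if the killing rate is large, and for every rate if the exponent tends to infinity. When there is a Gaussian component, all the series converge absolutely, whatever the jumps.
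\end{abstract}

\maketitle

\section{Introduction}

Explicit solutions of the exit problem from a bounded interval, for L\'evy processes which jump in both directions, usually rest on a special form of the L\'evy measure. Lewis and Mordecki \cite{LM} found the Wiener-Hopf factors when the positive jumps have a rational Laplace transform. For that class Fourati \cite{F12} computed the joint distribution of the process and its two extrema, at an exponential time and at several stopping times. Her formulas are quotients of finite determinants built on the roots of the L\'evy exponent. See \cite{CCW,GY} for other work on rational transforms. Kuznetsov, Kyprianou and Pardo \cite{KKP} treated meromorphic processes, whose L\'evy density is a series of exponentials on each half line, by means of infinitely many real roots.

For an arbitrary process the known descriptions are of another kind. Rogozin's integral equations \cite{R72} are solved by a series of iterated overshoot kernels, whose $n$-th term is an $n$-fold integral. This was done by Kadankov and Kadankova \cite{KK}; see also \cite[Section 5]{KKP} and \cite{BL12,BL22}. The problem is also equivalent to a matrix Riemann-Hilbert problem \cite{F10}.

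In this paper we remove the assumption on the jumps from the main results of \cite{F12}. For every L\'evy process, the distributions are given by quotients of determinants whose entries are explicit in the roots of one equation and contain no integral.

The starting point is that, as long as the path stays in an interval of length $x$, a jump larger than $x$ has the same effect as killing. We may therefore delete these jumps and insert two atoms $\pm h$ of our choice. The exponent becomes entire, and a theorem of Kuznetsov and Peng \cite{KP} gives the Wiener-Hopf factors as products over its zeros. These authors locate the zeros under regularity assumptions on the L\'evy measure, and they note on an example that an atom at the end of the support helps. They leave the residue expansion of the law of the supremum as a conjecture. We show that, for any L\'evy measure, suitable atoms make all the zeros simple and separated. This is enough to solve the two-sided problem by residues.

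As an application, the Laplace transform in maturity of the price of a double barrier option, with or without rebate, can be computed from the roots in every exponential L\'evy model. Merton's model, the normal inverse Gaussian model and the CGMY model are examples.

The paper is organized in the following way. Section 2 introduces the modified exponent and locates its zeros. Section 3 defines the determinants and expands them. The results are stated in sections 4 to 7. Section 8 recalls what we need from \cite{F10}, and the proofs occupy sections 9 to 12.

Our expansions are continuous analogues of Widom's formula for banded Toeplitz determinants \cite{W58}; see \cite{Bo} for rational Wiener-Hopf symbols and \cite{BC} for the related Fredholm determinant identity. They have the form of the multi-soliton formulas of scattering theory \cite{KM}, with infinitely many solitons. This extends the link with Bargmann's potentials pointed out in \cite{F12}.

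\section{The modified exponent and its Wiener-Hopf factorization}

Let $X$ be a real L\'evy process with Gaussian coefficient $\sigma$ and L\'evy measure $\pi$, killed at rate $q\ge0$. Its life time is $\zeta$, its running supremum and infimum are $S$ and $I$, and its exponent $\phi$ is defined by
$$\E(e^{-\la X_t};t<\zeta)=e^{-t\phi(\la)}\qquad(\la\in i\R).$$
Fix $L>0$ and put $q_L=q+\pi(\{|y|\ge L\})$. We assume throughout that $q_L>0$. This holds for all $q>0$, and the distributions for $q=0$ are in any case the limits of those for $q\downarrow0$.

Replacing the jumps of size at least $L$ by killing gives the entire exponent
\begin{align*}
\phi_L(\la)&=\phi(\la)+\int_{|y|\ge L}e^{-\la y}\pi(dy)\\
&=q_L+d\la-\frac{\sigma^2\la^2}2+\int_{|y|<L}(1-e^{-\la y}-\la y)\,\pi(dy),
\end{align*}
where $d$ is real. Let $v=\sigma^2+\int_{|y|<L}y^2\pi(dy)$. For $0<m\le q_L/20$ and $h\ge L$, put
\begin{equation}\label{Phi}
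\Phi(\la)=\phi_L(\la)-2m\cosh(h\la).
\end{equation}
This is the exponent of a L\'evy process $Y$, killed at rate $\Phi(0)=q_L-2m>0$. It has the small jumps of $X$, and jumps $h$ and $-h$ at rate $m$ each. On $i\R$ we have $\Phi(\la)=\phi(\la)+J_+(\la)+J_-(-\la)$, where
$$J_\pm(\la)=\int_{\pm y\ge L}e^{-\la|y|}\pi(dy)-me^{-\la h}\qquad(\Re\la\ge0).$$

For $\la=s+iu$ write
$$\omega(u)=|\phi_L(iu)|,\qquad N(\la)=\omega(u)+me^{h|s|}.$$
The function $\omega$ is even, at least $q_L$, and $O(u^2)$ at infinity. We call the pair $(m,h)$ \emph{admissible} if the zeros of $\Phi$ are simple and if, outside a bounded set,
\begin{equation}\label{reg}
|\phi_L(\la)-\phi_L(iu)|+h^{-1}|\phi_L'(\la)|+me^{-h|s|}\le N(\la)/10 .
\end{equation}
At a point with $s\ge0$ where \eqref{reg} holds, $\Phi$ is within $N/10$ of $\phi_L(iu)-me^{h\la}$, and $\Phi'/h$ is within $N/10$ of $-me^{h\la}$. The case $s\le0$ is symmetric. Hence, wherever \eqref{reg} holds,
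\begin{equation}\label{near}
|\Phi|\le\frac N{10}\quad\Longrightarrow\quad \omega(u),\ me^{h|s|}\in\Bigl[\frac{2N}5,\frac{3N}5\Bigr]\quad\text{and}\quad\frac{|\Phi'|}h\in\Bigl[\frac{3N}{10},\frac{7N}{10}\Bigr].
\end{equation}

\begin{proposition}\label{adm}
1) Every L\'evy process has admissible pairs. More precisely, let
$$\kappa=\frac{|d|}{2\sqrt{mq_L}}+\sqrt{\frac v{2m}}+\frac v{Lm}.$$
If $h\ge\max(L,40\kappa)$, then \eqref{reg} holds on all of $\C$ and $(m,h)$ is admissible.

2) If $|\phi(iu)|\to\infty$ as $u\to\infty$, then for each $h\ge L$ the pair $(m,h)$ is admissible for all but countably many $m\in(0,q_L/20]$.
\end{proposition}

\begin{proof}
Since $|1-e^{-iuy}|^2=2(1-\cos uy)$, the Cauchy-Schwarz inequality gives $|\phi_L'(iu)-d|^2\le2v\,\Re\phi_L(iu)$. Therefore
\begin{equation}\label{der}
|\phi_L'(s+iu)|\le\bigl(|d|/\sqrt{q_L}+\sqrt{2v}\,\bigr)\sqrt{\omega(u)}+r(|s|),
\end{equation}
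where $r(s)=\sigma^2s+\int_{|y|<L}|y|(e^{s|y|}-1)\pi(dy)$. By convexity, $e^{s|y|}-1\le|y|e^{sL}/L$. So $r(s)\le ve^{Ls}/L$, and $r(s)=o(e^{Ls})$ by dominated convergence.

1) We have $\max(1,h|s|)\sqrt\omega\le e^{h|s|/2}\sqrt\omega\le N/(2\sqrt m)$ and $e^{h|s|}\le N/m$. Then \eqref{der} and its integral in $s$ give $|\phi_L'(\la)|\le\kappa N$ and $|\phi_L(\la)-\phi_L(iu)|\le\kappa N/h$. As $m\le N/20$, \eqref{reg} holds everywhere. The zeros are simple by \eqref{near}.

2) The difference $\phi-\phi_L$ is bounded on $i\R$, so $N(\la)\to\infty$ as $|\la|\to\infty$. Since $|s|=O(\log N)$, \eqref{der} shows that the left side of \eqref{reg} is $o(N)$. A multiple zero of $\Phi$ is a zero of the entire function $\phi_L'(\la)\cosh h\la-h\phi_L(\la)\sinh h\la$. This function is not identically zero, because $\phi_L$ does not vanish on $i\R$ and so is not a multiple of $\cosh h\la$. Each of its countably many zeros is a multiple zero of $\Phi$ for at most one $m$.
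\end{proof}

\textbf{From now on $(m,h)$ is an admissible pair.} We write $f\asymp g$ when $f/g$ stays between two positive constants.

\begin{lemma}\label{zeros}
1) The zeros $s+iu$ of $\Phi$ satisfy $|\Phi'(s+iu)|\asymp\omega(u)\asymp e^{h|s|}$.

2) There are $c,C>0$ such that $h|s|\ge c$ at every zero, and every horizontal strip of height $1/h$ contains at most $C$ zeros. If \eqref{reg} holds on all of $\C$, these constants are absolute.

3) There are $R_k\to\infty$ such that $1/\Phi$ is uniformly bounded on the boundaries of the squares $\{|s|\le R_k,|u|\le R_k\}$.
\end{lemma}

\begin{proof}
Choose $u_0$ such that \eqref{reg} holds within distance $2/h$ of the region $|u|\ge u_0$, with $u_0=0$ if possible. By \eqref{near}, the part of $\{|\Phi|\le N/10\}$ outside this region is bounded. It contains finitely many zeros, and none is on $i\R$, where $\Re\Phi>0$. So we may work inside the region, where 1) follows from \eqref{near}.

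By \eqref{reg} on the imaginary axis, $|\omega'|\le h\omega/5$. Thus $N$ varies by at most an absolute factor on a disc of radius $2/h$. Since $|\Phi|\le2N$, Cauchy's inequality gives $|\Phi''|\le Ch^2N$ on the concentric disc of radius $1/h$, with $C$ absolute. By \eqref{near} and Taylor's formula, the zeros are at least $c/h$ apart, with $c$ absolute. By \eqref{near} again, they satisfy
$$\bigl|h|s|-\log(\omega(u)/m)\bigr|\le\log(3/2).$$
As $\omega/m\ge20$, this proves 2).

The same bounds and Rouch\'e's theorem show that, for small $\delta$, a point where $|\Phi|\le\delta N$ lies within $10\delta/h$ of a zero. By 2) we can choose $R_k\in[k,k+1]$ so that the lines $u=\pm R_k$ stay at a fixed positive distance from the zeros. Then $|\Phi|/N$ is bounded below on these lines. On the vertical sides, $|\Phi|>N/10$ for large $k$ by \eqref{near}. Since $N\ge q_L$, 3) follows.
\end{proof}

Put
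$$Z_\pm=\{z:\ \Re z>0,\ \Phi(\mp z)=0\}.$$
Let $U_\pm$ be the distribution of $\sup_{t<\zeta}(\pm Y_t)$ divided by $\sqrt{\Phi(0)}$, and let $1/\psi_\pm$ be its Laplace transform. Then $\psi_\pm$ is the exponent of a killed subordinator with potential measure $U_\pm$, and $\Phi(\la)=\psi_+(\la)\psi_-(-\la)$ (see \cite[Chapter VI]{B96}). The largest jump of $\pm Y$ is $h$, so \cite[Theorem 1]{KP} gives
\begin{equation}\label{prod}
\psi_\pm(\la)=\sqrt{\Phi(0)}\;e^{-h\la/2}\prod_{z\in Z_\pm}\Bigl(1+\frac\la z\Bigr),
\end{equation}
where conjugate zeros are taken together. In particular $\psi_\pm$ is entire.

On $\{\Re\la\ge0\}$ we have $\Re\psi_\pm\ge\sqrt{\Phi(0)}$ and $|\psi_\pm'|\le\psi_\pm'(0)$. Hence
\begin{equation}\label{psib}
|\psi_\pm(s+iu)|\le|\psi_\pm(iu)|+s\psi_\pm'(0)\le\frac{2\omega(u)}{\sqrt{\Phi(0)}}+s\psi_\pm'(0)\qquad(s\ge0).
\end{equation}
Differentiating the factorization gives
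\begin{equation}\label{psid}
|\psi_\pm'(-z)\,\psi_\mp(z)|=|\Phi'(\mp z)|\qquad(z\in Z_\pm).
\end{equation}
With Lemma \ref{zeros}, these two facts show that $1/\psi_\pm'(-z)$ is bounded on $Z_\pm$.

\section{The matrices and their determinants}

Our matrices are indexed by the disjoint union $Z$ of $Z_+$ and $Z_-$. For $\ep\ge0$ let $\ep_+=\ep^2$ and $\ep_-=\ep$. The two different scales serve only to break ties for compound Poisson processes. For $x>0$ define the weights
$$w_z=\frac{\psi_\mp(z)}{\psi_\pm'(-z)}\,e^{-xz}\,e^{-\ep_\pm\sqrt z}\qquad(z\in Z_\pm).$$
We call $e^{-\ep_\pm\sqrt z}$ the \emph{damping factor}. Let $\W=\Id-\K$, where
$$\K_{zz'}=\frac{w_z}{z+z'}\quad\text{if one of $z,z'$ is in $Z_+$ and the other in $Z_-$,}$$
and $\K_{zz'}=0$ otherwise. Define the rows
$$\ii_\pm(\la)=\Bigl(\frac{1_{z\in Z_\pm}}{\la+z}\Bigr)_{z\in Z},\qquad
\mathbf m_\pm(\la)=\frac{e^{-\la x}}{\psi_\mp(-\la)}\,\ii_\pm(\la)-\frac1{\psi_\pm(\la)}\,\ii_\mp(-\la),$$
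and the columns $\ww_\pm=(w_z1_{z\in Z_\pm})_{z\in Z}$. For $a,b>0$, the column $\cc$ has entries
$$c_z=\frac{e^{-bz-\ep_+\sqrt z}}{\psi_+'(-z)}\quad(z\in Z_+),\qquad c_z=-\frac{e^{-az-\ep_-\sqrt z}}{\psi_-'(-z)}\quad(z\in Z_-).$$
By \eqref{prod}, all these entries are explicit functions of the zeros and of $\Phi(0)$.

The \emph{section} of radius $R$ of a matrix keeps the indices with $|z|\le R$. For $\ep>0$ the sequences $(w_z)$ and $(c_z)$ are summable, and $1/(z+z')$ is bounded. So Fredholm's theory applies. The determinants of the sections of $\W$ have a limit $|\W|$, which is nonzero exactly when $\W$ is injective on $\ell^1(Z)$. In that case, for a number $t$, a bounded row $\mathbf l$ and a summable column $\mathbf f$,
\begin{equation}\label{border}
\frac1{|\W|}\begin{vmatrix}t&\mathbf l\\ \mathbf f&\W\end{vmatrix}=t-\mathbf l\,\W^{-1}\mathbf f .
\end{equation}
Lemma \ref{solve} will show that $|\W|\ne0$ for all $\ep>0$.

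For finite sets $P\subset Z_\pm$ and $Q\subset Z_\mp$, put
$$\Delta(P,Q)=(-1)^{|Q|}\ \frac{\prod_{\{z,z'\}\subset P}(z-z')^2\prod_{\{z,z'\}\subset Q}(z-z')^2}{\prod_{z\in P,\,z'\in Q}(z+z')^2}\prod_{z\in P\cup Q}w_z .$$

\begin{proposition}\label{expand}
Suppose $\sum|w_z|<\infty$. The following sums over $P\subset Z_\pm$ and $Q\subset Z_\mp$ converge absolutely, and
\begin{align*}
|\W|&=\sum_{|P|=|Q|}\Delta(P,Q),\\
\mathcal B_\pm(\la):=\begin{vmatrix}1&-\ii_\mp(\la)\\ \ww_\pm&\W\end{vmatrix}&=\sum_{|P|=|Q|}\Delta(P,Q)\,\frac{\prod_{z\in P}(\la-z)}{\prod_{z\in Q}(\la+z)},\\
\mathcal C_\pm(\la):=\begin{vmatrix}0&-\ii_\pm(\la)\\ \ww_\pm&\W\end{vmatrix}&=\sum_{|P|=|Q|+1}\Delta(P,Q)\,\frac{\prod_{z\in Q}(\la-z)}{\prod_{z\in P}(\la+z)}.
\end{align*}
\end{proposition}

\begin{proof}
Take the upper sign and work with a section. Let $\Gamma=(1/(z+z'))_{z\in Z_+,z'\in Z_-}$, and let $D_\pm$ be the diagonal matrix of the weights on $Z_\pm$. Then $|\W|=|\Id-D_+\Gamma D_-\Gamma^t|$. Expansion in principal minors and the Cauchy-Binet formula give
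$$|\W|=\sum_{|P|=|Q|}(-1)^{|Q|}(\det\Gamma_{PQ})^2\prod_{z\in P\cup Q}w_z .$$
Cauchy's determinant formula yields the first identity.

Next, $\mathcal B_+(\la)=|\W+\ww_+\ii_-(\la)|$. This is the previous determinant with the entries of the first factor $\Gamma$ replaced by
$$\frac1{z+z'}-\frac1{\la+z'}=\frac{\la-z}{\la+z'}\cdot\frac1{z+z'}.$$
The second identity follows.

Let $\mathbf 1$ be the column of ones on $Z_+$. We have
$$\mathcal C_+(\la)=|\W|-\bigl|\Id-D_+(\Gamma D_-\Gamma^t+\mathbf 1\,\ii_+(\la))\bigr|.$$
The same expansion gives a sum over $|P|=|Q|+1$, in which $(\det\Gamma_{PQ})^2$ is replaced by $\det[\Gamma_{PQ},\mathbf 1]\det[\Gamma_{PQ},\ii_+(\la)^t]$. The last determinant is a Cauchy determinant, and the one before is the limit of $\la$ times the last as $\la\to\infty$. This proves the third identity.

In each case a term with $|P|=k$ is $\pm\prod w_z$ times two determinants of order $k$ with bounded entries. By Hadamard's inequality these terms contribute at most $C^kk^k/((k-1)!)^2$ in absolute value. So the series converge absolutely and we may let $R\to\infty$.
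\end{proof}

In what follows, formulas are meant at the points where no denominator vanishes. The functions they define extend to entire functions.

Finally, let $\mathcal E$ be the set of $y>0$ such that $Y$ spends a positive expected time at $y$ or at $-y$. It is countable, and it is empty unless $X$ is a compound Poisson process. Even then it does not meet $(0,L)$ unless $\pi$ has atoms.

\section{The joint distribution of the process and its extrema}

\begin{theorem}\label{main}
Let $X$ be any L\'evy process, and let $x\in(0,L)\setminus\mathcal E$. For all $\la,\mu\in\C$,
\begin{align*}
\E\int_0^\zeta e^{\mu I_t-\la(X_t-I_t)}1_{S_t-I_t\le x}\,dt&=\E\int_0^\zeta e^{-\la S_t+\mu(X_t-S_t)}1_{S_t-I_t\le x}\,dt\\
&=A_-(x,\mu)\,A_+(x,\la),
\end{align*}
where
\begin{align*}
A_\pm(x,\la)&=\lim_{\ep\downarrow0}\frac1{|\W|}\begin{vmatrix}1/\psi_\pm(\la)&\mathbf m_\pm(\la)\\ \ww_\pm&\W\end{vmatrix}\\
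&=\lim_{\ep\downarrow0}\frac1{|\W|}\Bigl(\frac{\mathcal B_\pm(-\la)}{\psi_\pm(\la)}-\frac{e^{-\la x}\,\mathcal C_\pm(\la)}{\psi_\mp(-\la)}\Bigr).
\end{align*}
\end{theorem}

\textbf{Remarks.} 1) The fact that the left side is a product is proved in \cite{F10} for every L\'evy process. The two factors are computed in \cite[Theorem 4.1]{F12} for rational positive jumps. Their value in general is the content of the theorem. In the rational case the determinants of \cite{F12} have the advantage of being finite, while their entries involve integrals against the law of the infimum.

2) For $q>0$, multiplication by $q$ gives the distribution of $(S,X,I)$ at an independent exponential time of rate $q$. The level $L$ is arbitrary, and the values $x\in\mathcal E$ are recovered by right continuity. Letting $q$ vary determines the distribution of the triple at fixed times.

\section{Behavior of the process at the first rise and the first fall larger than $x$}

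Let $V^x=\inf\{t:X_t-I_t>x\}$ and $V_x=\inf\{t:S_t-X_t>x\}$.

\begin{theorem}\label{draw}
Let $x\in(0,L)\setminus\mathcal E$. The limits
$$B_\pm(x,\la)=\psi_\mp(\la)\lim_{\ep\downarrow0}\frac{\mathcal B_\pm(\la)}{|\W|},\qquad C_\pm(x,\la)=\psi_\pm(\la)\lim_{\ep\downarrow0}\frac{\mathcal C_\pm(\la)}{|\W|}$$
exist, and for $\la\ge0$ and $\mu>0$,
\begin{align*}
\E\bigl(e^{\mu I_{V^x}-\la(X_{V^x}-I_{V^x})};V^x<\zeta\bigr)&=\frac{e^{-\la x}C_+(x,\la)+A_+(x,\la)J_+(\la)}{B_+(x,\mu)-A_+(x,-\mu)J_-(\mu)},\\
\E\bigl(e^{-\mu S_{V_x}-\la(S_{V_x}-X_{V_x})};V_x<\zeta\bigr)&=\frac{e^{-\la x}C_-(x,\la)+A_-(x,\la)J_-(\la)}{B_-(x,\mu)-A_-(x,-\mu)J_+(\mu)}.
\end{align*}
\end{theorem}

\section{Behavior of the process at the exit time from $[-a,b]$}

Let $T=\inf\{t:X_t\notin[-a,b]\}$.

\begin{theorem}\label{exit}
Let $a,b\in(0,\infty)\setminus\mathcal E$ with $x=a+b<L$. The limits
$$H_\pm(\la)=\mp\psi_\pm(\la)\lim_{\ep\downarrow0}\frac1{|\W|}\begin{vmatrix}0&\ii_\pm(\la)\\ \cc&\W\end{vmatrix}$$
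exist, and
$$G(\la):=\E\int_0^\zeta e^{-\la X_t}1_{I_t\ge-a,\ S_t\le b}\,dt=\frac{1-e^{-\la b}H_+(\la)-e^{\la a}H_-(-\la)}{\Phi(\la)}.$$
Moreover, for $\Re\la\ge0$,
\begin{align*}
\E(e^{-\la X_T};T<\zeta,\ X_T\ge b)&=e^{-\la b}H_+(\la)+J_+(\la)G(\la),\\
\E(e^{\la X_T};T<\zeta,\ X_T\le-a)&=e^{-\la a}H_-(\la)+J_-(\la)G(-\la).
\end{align*}
\end{theorem}

\textbf{Remark.} The function $G$ gives a second description of the law of the triple. Consider an asset $e^{X_t}$ and an option which pays $f(X_t)$ at maturity $t$, unless the asset has left $[e^{-a},e^b]$. The Laplace transform in $t$ of the expected payoff, at the point $q$, is the integral of $f$ against the measure with transform $G$. A unit rebate paid on exit through the upper or the lower barrier, discounted at rate $q$, is worth $H_\pm(0)+J_\pm(0)G(0)$.

\section{The formulas without damping}

In this section we take $L=h=x$ and $\ep=0$. We say that a theorem \emph{holds without damping} if it is true when each $\lim_{\ep\downarrow0}$ of a quotient of infinite determinants is replaced by the limit, as $R\to\infty$, of the quotient of their sections of radius $R$.

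\begin{theorem}\label{undamped}
1) There is an absolute constant $c_0>0$ with the following property. For every L\'evy process, every $x>0$ and all large enough $q$, the pair $(c_0q_L,x)$ is admissible and Theorem \ref{exit} holds without damping. The convergence is in $L^2((0,x),da)$, with $b=x-a$.

2) If $|\phi(iu)|\to\infty$, the same conclusion holds whenever $q_L>0$ and $(m,x)$ is admissible. If moreover $\int_\R(1+|\phi(iu)|)^{-p}du<\infty$ for some finite $p$, the convergence holds for every $a\in(0,x)$.

3) If $|\phi(iu)|\ge|u|^{1+\delta}$ for some $\delta>0$ and all large $u$, then Theorems \ref{main} and \ref{draw} also hold without damping.

4) If $\sigma>0$, then $w_z=O(|z|^{-2})$, the column $\cc$ is summable, and $|\W|\ne0$. So the three theorems hold at $\ep=0$ with no limit, and the series of Proposition \ref{expand} converge absolutely.
\end{theorem}

\textbf{Remarks.} 1) A Laplace transform is determined by its values for large $q$. So part 1) already determines the fixed time law of $(S,X,I)$ for every L\'evy process, by limits of undamped finite determinants. The pointwise statement of part 2) covers every exponent that grows at least like a positive power. Part 4) covers Merton's model and every other jump diffusion.

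2) For a compound Poisson process the undamped weights $|w_z|$ are bounded away from zero, by \eqref{psid} and Lemma \ref{zeros}. So the summability in part 4) is not general. We have not decided whether the damping can be dropped for small $q$ when $|\phi(iu)|$ does not tend to infinity.

\section{Overshoots, excursions and the functions of \cite{F10}}

In sections 8 and 9 everything, including $S$, $I$, $\zeta$ and $V^x$, refers to $Y$, and $x>0$ is arbitrary. A hat denotes the Laplace transform of a measure.

For $y>0$ let $\sO_\pm(y)$ be the distribution of the overshoot of $\pm Y$ at its first passage strictly above $y$, on the event that this happens before $\zeta$. It is carried by $[0,h]$. The strong Markov property at this time gives the classical identity
\begin{equation}\label{over}
\widehat\sO_\pm(y,\la)=\psi_\pm(\la)\int_{(y,\infty)}e^{-\la(t-y)}U_\pm(dt).
\end{equation}
For $y\ge0$, let $\Omega_-(y)=\sO_-(x+y)$. Let $\Omega_+(y)$ be defined like $\sO_+(x+y)$, but with the first entrance in the closed half line $[x+y,\infty)$. We regard $\Omega_\pm$ as kernels. Their masses are at most
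$$\theta=\max_\pm\PP\bigl(\sup(\pm Y)\ge x\bigr)<1 .$$

Suppose that $Y$ is not compound Poisson. Then $p(y)=\PP(\sup Y=y)$ vanishes for $y>0$. Indeed
$$p(y)\le\PP\bigl(\textstyle\sup_{s\le t,\,s<\zeta}Y_s\ge y\bigr)+\E(p(y-Y_t);t<\zeta).$$
The first term tends to $0$ with $t$. The second is zero for almost every $t$, because $p$ vanishes off a countable set and the potential measure of $Y$ is diffuse \cite[Proposition I.15]{B96}. The same holds for $-Y$. By \eqref{over}, $\sO_\pm(y)$ is then weakly continuous in $y>0$. Also the passage times above the levels $y'<y$ increase a.s. to the passage time above $y$, since otherwise $\zeta$ could fall in the gap. So open and closed half lines need not be distinguished in this case.

We now describe the objects with index $+$. Those with index $-$ are obtained by replacing $Y$ with $-Y$. Let $\ell$ be the local time of $Y$ at its infimum, normalized by
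$$\E\int_{[0,\zeta)}1_{-I_t\in dy}\,\ell(dt)=U_-(dy).$$
Let $n$ be the corresponding measure of the excursions above the infimum (see \cite[Chapters IV and VI]{B96}). If the ladder times are discrete, $\ell$ is a multiple of their counting measure, time $0$ included, and $n$ is a multiple of $\PP$. For a compound Poisson process we use the strict ladder times for the index $+$, and the weak ladder times of the jump chain for the index $-$. A dissymmetry of this kind is also used in \cite{F10}. If $\ell$ is continuous, let $\delta_+$ be the constant such that $1_{Y_t=I_t}dt=\delta_+\ell(dt)$. Otherwise put $\delta_+=0$.

Under $n$ we let the path run on after the end $\varrho$ of the excursion, with the transitions of $Y$. Let $T^x$ be its first passage time above $x$, and put
$$\sA_+(x,dy)=\delta_+1_{0\in dy}+n\Bigl(\int_0^{\varrho\wedge\zeta\wedge T^x}1_{Y_t\in dy}\,dt\Bigr).$$
The event $\{T^x<\varrho\wedge\zeta\}$ has finite $n$-measure. On this event, let
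\begin{itemize}
\item $\sC_+(x)$ be the $n$-distribution of the overshoot at $T^x$;
\item $\sD_+(x)$ be that of $-Y_\varrho$, when $\varrho<\zeta$;
\item $\sC_+^*(x)$ be that of the overshoot at the first passage above $x$ after $\varrho$, when this occurs before $\zeta$.
\end{itemize}
Put $\sF_\pm(x)=\sC_\pm(x)-\sC_\pm^*(x)$. The total variation of $\sF_\pm(y)$ is bounded for $y\ge x$. Passage times are right continuous in the level, so $\sF_\pm$ is weakly right continuous. For $x\notin\mathcal E$, the Markov property gives
\begin{equation}\label{CD}
\sC_\pm(x)=\sF_\pm(x)+\sD_\pm(x)\Omega_\pm,\qquad\sD_\pm(x)=\sC_\pm(x)\Omega_\mp .
\end{equation}
In the compound Poisson case we use here that the level $x$ is not visited, and that excursions of index $-$ end on entering the closed half line $[0,\infty)$.

The next proposition is contained, in other notation, in \cite{F10}. We recall its proof in order to fix the normalizations.

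\begin{proposition}\label{recall}
Put $\mathsf B_\pm(x,\mu)=\psi_\mp(\mu)+\widehat\sD_\pm(x,\mu)$. Then
\begin{gather}
\Phi(\pm\la)\,\widehat\sA_\pm(x,\la)=\mathsf B_\pm(x,-\la)-e^{-\la x}\,\widehat\sC_\pm(x,\la),\label{ABC}\\
\E\int_0^\zeta e^{\mu I_t-\la(Y_t-I_t)}1_{S_t-I_t\le x}\,dt=\widehat\sA_-(x,\mu)\,\widehat\sA_+(x,\la).\label{fact}
\end{gather}
For $\mu\ge0$,
\begin{equation}\label{rise}
\begin{aligned}
\E\bigl(e^{\mu I_{V^x}-\la(Y_{V^x}-I_{V^x})};V^x<\zeta\bigr)&=e^{-\la x}\,\widehat\sC_+(x,\la)/\mathsf B_+(x,\mu),\\
\E\int_0^{V^x\wedge\zeta}e^{\mu I_t-\la(Y_t-I_t)}dt&=\widehat\sA_+(x,\la)/\mathsf B_+(x,\mu),
\end{aligned}
\end{equation}
and the same holds for $-Y$ with the index $-$.
\end{proposition}

\begin{proof}
The compensation formula gives $1/\Phi(\la)=\widehat\sA_+(\infty,\la)/\psi_-(-\la)$ on $i\R$, so $\sA_+(\infty)=U_+$. The measure $U_+-\sA_+(x)$ is the occupation measure under $n$ of the time interval $[T^x,\varrho\wedge\zeta)$. By the Markov property at $T^x$ and at $\varrho$, its transform is $(e^{-\la x}\widehat\sC_+(x,\la)-\widehat\sD_+(x,-\la))/\Phi(\la)$. This is \eqref{ABC}, both sides of which are entire.

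Split the path on $[0,\zeta)$ at the first time of its infimum. The two parts are independent, and the range is at most $x$ exactly when each part stays within $x$ of the infimum. By compensation, the final height of the second part has distribution $\sqrt{\Phi(0)}\,\sA_+(x)$ on the corresponding event. By time reversal, the analogous distribution for the first part is $\sqrt{\Phi(0)}\,\sA_-(x)$. Dividing the product by the killing rate $\Phi(0)$ gives \eqref{fact}.

Let $k(\mu)=\E\int_{[0,V^x\wedge\zeta)}e^{\mu I_t}\ell(dt)$. Compensation gives \eqref{rise} with $k(\mu)$ in place of $1/\mathsf B_+(x,\mu)$. The Markov property at the end of the first excursion higher than $x$ gives
$$1/\psi_-(\mu)=k(\mu)+k(\mu)\,\widehat\sD_+(x,\mu)/\psi_-(\mu).$$
Hence $k(\mu)=1/\mathsf B_+(x,\mu)$.
\end{proof}

Although $\sC_\pm$ depends on two barriers, $\sF_\pm$ is determined by one-sided quantities.

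\begin{lemma}\label{tele}
For $y>0$, we have $\sO_\pm(y)=\int U_\mp(dt)\,\sF_\pm(y+t)$.
\end{lemma}

\begin{proof}
Consider the excursions above the infimum during which $Y$ exceeds the level $y$. Their number has finite mean. Let $o_j$ be the overshoot at the first passage above $y$ within the $j$-th of them. For bounded $f$ we have $f(o_1)=\sum_j(f(o_j)-f(o_{j+1}))$, where missing terms are zero. An excursion which starts when $I=-t$ is counted exactly when its height exceeds $y+t$, and $o_{j+1}$ is the first overshoot after the end of the $j$-th excursion. The compensation formula gives the result.
\end{proof}

\section{The overshoot equations and their solution by residues}

Let $\ep>0$, and let $\gamma$ be a positive random variable with $\E e^{-z\gamma}=e^{-\sqrt z}$. Put
$$\sO^\ep_\pm(y)=\E\,\sO_\pm(y+\ep_\pm^2\gamma),\qquad\sF^\ep_\pm(y)=\E\,\sF_\pm(y+\ep_\pm^2\gamma),\qquad\Omega^\ep_\pm(y)=\sO^\ep_\pm(x+y).$$
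The kernels $\Omega^\ep_\pm$ are positive and have mass at most $\theta$. This is the reason for our choice of damping factor.

\begin{lemma}\label{residue}
For $y>0$,
$$\widehat\sO^\ep_\pm(y,\la)=\psi_\pm(\la)\sum_{z\in Z_\pm}\frac{e^{-yz-\ep_\pm\sqrt z}}{\psi_\pm'(-z)(\la+z)},\qquad
\widehat\sF^\ep_\pm(x,\la)=\psi_\pm(\la)\sum_{z\in Z_\pm}\frac{w_z}{\la+z}.$$
\end{lemma}

\begin{proof}
All four expressions are entire in $\la$, so we may take $\la>0$. By \eqref{over}, $\widehat\sO_\pm(\cdot,\la)$ is integrable, and for $z\in i\R$,
$$\int_0^\infty e^{zy}\,\widehat\sO_\pm(y,\la)\,dy=\frac1{\la+z}\Bigl(\frac{\psi_\pm(\la)}{\psi_\pm(-z)}-1\Bigr).$$
Since $\gamma$ has a density, Fourier inversion gives, for every $y>0$,
$$\widehat\sO^\ep_\pm(y,\la)=\frac1{2\pi i}\int_{i\R}\frac{e^{-yz-\ep_\pm\sqrt z}}{\la+z}\Bigl(\frac{\psi_\pm(\la)}{\psi_\pm(-z)}-1\Bigr)dz .$$
Close the contour along the right halves of the squares of Lemma \ref{zeros}. There $1/\psi_\pm(-z)=\psi_\mp(z)/\Phi(\mp z)=O(|z|)$, while $\Re\sqrt z\ge\sqrt{|z|/2}$. The added integrals tend to $0$, and the residues give the first formula.

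Consider the two sides of the second formula as functions of $x\ge x_0>0$. Both are bounded and continuous. The operator $f\mapsto\int f(\cdot+t)\,U_\mp(dt)$ sends the left side to $\widehat\sO_\pm^\ep(\cdot,\la)$, by Lemma \ref{tele}. It sends the right side to the same function, since it divides $e^{-xz}$ by $\psi_\mp(z)$. This operator is a resolvent $\mathcal R_\alpha$ of a subordinator, with $\alpha=\psi_\mp(0)>0$. It is injective on bounded continuous functions on $[x_0,\infty)$: if $\mathcal R_\alpha f=0$, the resolvent equation gives $\mathcal R_\beta f=0$ for all $\beta>0$, and $\beta\mathcal R_\beta f\to f$ pointwise as $\beta\to\infty$.
\end{proof}

We study the following damped form of Rogozin's equations, for finite signed measures on $[0,h]$:
\begin{equation}\label{sys}
\eta_+=\nu_++\eta_-\Omega_+^\ep,\qquad\eta_-=\nu_-+\eta_+\Omega_-^\ep .
\end{equation}
As $\theta<1$, it has a unique solution, given by a Neumann series which converges in total variation, uniformly in $\ep$. We need three choices of data, and we attach a column $\mathbf f$ to each:
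\begin{equation}\label{data}
\begin{array}{c|ccc}
(\nu_+,\nu_-)&(\sF^\ep_+(x),0)&(0,\sF^\ep_-(x))&(\sO^\ep_+(b),-\sO^\ep_-(a))\\ \hline
\mathbf f&\ww_+&\ww_-&\cc
\end{array}
\end{equation}
In the last case $a+b=x$. By Lemma \ref{residue}, $\widehat\nu_\pm(\la)=\psi_\pm(\la)\,\ii_\pm(\la)\mathbf f$ in all three cases.

\begin{lemma}\label{solve}
For $\ep>0$, the eigenvalues of $\K$ on $\ell^1(Z)$ have modulus at most $\theta$. In particular $|\W|\ne0$. The solution of \eqref{sys} with the data \eqref{data} satisfies
$$\widehat\eta_\pm(\la)=\psi_\pm(\la)\,\ii_\pm(\la)\,\W^{-1}\mathbf f .$$
\end{lemma}

\begin{proof}
Write $e_z(y)=e^{-zy}$. Lemma \ref{residue} says that
\begin{equation}\label{act}
\Omega^\ep_\pm\frac{e_\la}{\psi_\pm(\la)}=\sum_{z\in Z_\pm}\frac{w_z}{\la+z}\,\frac{e_z}{\psi_\mp(z)}\qquad(\Re\la\ge0).
\end{equation}
Let $\K\xi=t\xi$ with $0\ne\xi\in\ell^1$. Put $g_\pm=\sum_{z\in Z_\mp}\xi_ze_z/\psi_\pm(z)$. These are bounded functions on $[0,\infty)$. They are not both zero, since their Laplace transforms are meromorphic with residues $\xi_z/\psi_\pm(z)$. By \eqref{act}, $\Omega^\ep_\pm g_\pm=tg_\mp$. Taking supremum norms gives $|t|\le\theta$.

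Now put $\xi_z=f_z+w_z\widehat\eta_\mp(z)/\psi_\mp(z)$ for $z\in Z_\pm$. Then $\xi\in\ell^1$. By \eqref{sys} and \eqref{act}, $\widehat\eta_\pm(\la)=\psi_\pm(\la)\,\ii_\pm(\la)\xi$ for $\Re\la\ge0$, and hence for all $\la$. Inserting this in the definition of $\xi$ gives $\xi=\mathbf f+\K\xi$.
\end{proof}

\begin{lemma}\label{limit}
In each case of \eqref{data}, the solution of \eqref{sys} converges weakly, as $\ep\downarrow0$, to the unique solution of the system obtained by erasing the superscripts $\ep$.
\end{lemma}

\begin{proof}
It is enough to treat one term of the Neumann series.

Suppose that $Y$ is not compound Poisson. By the weak continuity of $\sO_\pm$, the kernels preserve $C([0,h])$, and $\Omega^\ep_\pm g\to\Omega_\pm g$ uniformly on $[0,h]$ for $g$ in this space. The data converge weakly, with bounded total variation. So each term converges.

Suppose that $Y$ is compound Poisson. Up to a constant factor, a term is the law of the last overshoot when $Y$ crosses levels $l_1,\dots,l_k$ in turn, alternately upward and downward. For the data $\sF_\pm^\ep$ it is a difference of two such laws, in which the crossing of $l_1$ is made as in the definitions of $\sC_\pm$ and $\sC^*_\pm$. The level $l_j$ is the appropriate end point of $[0,x]$, $[-x,0]$ or $[-a,b]$, plus
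$$\ep^4\sum_{i\le j,\ i\text{ upward}}\gamma_i\ -\ \ep^2\sum_{i\le j,\ i\text{ downward}}\gamma_i ,$$
where the $\gamma_i$ are independent copies of $\gamma$, independent of $Y$.

As $\ep\downarrow0$, $l_1$ tends to its end point from outside the interval. For $j\ge2$ the second sum is not empty, so $l_j$ tends to its end point from below. The path takes finitely many values before $\zeta$. Hence, almost surely, the crossing times do not depend on $\ep$ once it is small. The first crossing and all the downward ones become entrances in open half lines, and the later upward ones become entrances in a closed half line. These are the crossings which define the undamped data and the kernels $\Omega_\pm$. So the overshoots converge almost surely to the required limits.
\end{proof}

All these measures are carried by $[0,h]$, so their Laplace transforms converge at every point of $\C$.

\section{Computation of $A_\pm$, $B_\pm$, $C_\pm$ and proof of Theorems \ref{main} and \ref{draw}}

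Let $x\notin\mathcal E$. By \eqref{CD}, the undamped system with the first data of \eqref{data} has the solution $(\sC_+(x),\sD_+(x))$. With the second data it has the solution $(\sD_-(x),\sC_-(x))$. Lemmas \ref{solve} and \ref{limit} give
\begin{align*}
\widehat\sC_\pm(x,\la)&=\psi_\pm(\la)\lim_{\ep\downarrow0}\ii_\pm(\la)\W^{-1}\ww_\pm,\\
\widehat\sD_\pm(x,\la)&=\psi_\mp(\la)\lim_{\ep\downarrow0}\ii_\mp(\la)\W^{-1}\ww_\pm .
\end{align*}
By \eqref{border}, the limits $C_\pm$ and $B_\pm$ of Theorem \ref{draw} exist and equal $\widehat\sC_\pm$ and $\mathsf B_\pm$. The two expressions for $A_\pm$ in Theorem \ref{main} agree, by linearity in the first row. By \eqref{ABC} they equal $\widehat\sA_\pm$.

It remains to return from $Y$ to $X$. Let $X^0$ have exponent $\phi_L$, and let $\zeta_0$ be its life time. Both $X$ and $Y$ can be realized so as to coincide with $X^0$ before $\zeta_0$. At $\zeta_0$ each of them either dies or makes a jump of size at least $L$, and then starts afresh. Let $x<L$. Such a jump makes the range larger than $x$, so the left side of \eqref{fact} is the same for $X$ and for $Y$. The first equality of Theorem \ref{main} is time reversal. This proves Theorem \ref{main}.

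For $\star=X^0$, $X$ or $Y$, let $\Theta_\star(\mu,\la)$ and $\Lambda_\star(\mu,\la)$ be the first and second left sides of \eqref{rise} for that process. For $\star=X$ or $Y$, let $j^\star_\pm$ be the Laplace transform of the intensity of the sizes of the large positive or negative jumps. Thus $j^X_\pm=j^Y_\pm+J_\pm$. Before $V^x$, a large positive jump makes the rise exceed $x$, and a large negative jump lands at a new infimum. Decomposing at $\zeta_0$ gives
\begin{align*}
\Theta_\star&=\Theta_{X^0}+\Lambda_{X^0}\,j_+^\star(\la)+\Lambda_{X^0}(\mu,-\mu)\,j^\star_-(\mu)\,\Theta_\star,\\
\Lambda_\star&=\Lambda_{X^0}+\Lambda_{X^0}(\mu,-\mu)\,j^\star_-(\mu)\,\Lambda_\star,
\end{align*}
where omitted arguments are $(\mu,\la)$. For $\mu>0$ we have $\Lambda_{X^0}(\mu,-\mu)j^\star_-(\mu)<1$, because the new infimum is negative. Solve for $\Theta_X$, and divide the numerator and the denominator by $1-\Lambda_{X^0}(\mu,-\mu)j^Y_-(\mu)$. We get
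$$\Theta_X(\mu,\la)=\frac{\Theta_Y(\mu,\la)+\Lambda_Y(\mu,\la)J_+(\la)}{1-\Lambda_Y(\mu,-\mu)J_-(\mu)}.$$
With \eqref{rise}, this is the first formula of Theorem \ref{draw}. The second follows in the same way from $-X$ and $-Y$.\qed

\section{Proof of Theorem \ref{exit}}

Let $\sH_\pm$ be the distributions of the overshoot of $Y$ when it leaves $[-a,b]$ upward or downward before its life time. If $Y$ leaves by one side, it may still cross the other side later. Since $b\notin\mathcal E$, the Markov property gives Rogozin's equations
$$\sO_+(b)=\sH_++\sH_-\Omega_+,\qquad\sO_-(a)=\sH_-+\sH_+\Omega_- .$$
So $(\sH_+,-\sH_-)$ solves the undamped system with the third data of \eqref{data}. By Lemmas \ref{solve} and \ref{limit} and by \eqref{border}, the limits $H_\pm$ exist and equal $\widehat\sH_\pm$.

A jump of size at least $L$ from a point of $[-a,b]$ leaves this interval. Hence $G$ is the same for $X^0$, $X$ and $Y$. The Markov property of $Y$ at its exit time gives, on $i\R$,
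$$\frac1{\Phi(\la)}=G(\la)+\frac{e^{-\la b}H_+(\la)+e^{\la a}H_-(-\la)}{\Phi(\la)}.$$
This is the formula for $G$, and it extends to $\C$ by analyticity.

For $\star=X$ or $Y$, the transform of the position at an upward exit is that of $X^0$ plus $j^\star_+(\la)G(\la)$. Subtracting the two identities gives the formula for the upward exit of $X$. The downward exit is treated in the same way.\qed

\section{Proof of Theorem \ref{undamped}}

Here $L=h=x$, and $w_z$, $D_\pm$, $\K$, $\ww_\pm$ and $\cc$ are taken at $\ep=0$. The matrix $\Gamma$ is that of the proof of Proposition \ref{expand}.

\emph{Step 1: the damped formulas remain valid.} The condition $x<L$ was used only in returning from $Y$ to $X$. If $a,b\notin\mathcal E$, then $X^0_{\zeta_0-}$ is a.s. not an end point of $[-a,b]$, so section 11 applies with $L=x$. Under the assumption of part 3) the process has unbounded variation, so $0$ is regular for both open half lines \cite[Theorem VI.12]{B96}. By time reversal, $X^0_{\zeta_0-}$ lies strictly between the past infimum and the past supremum. So section 10 also applies with $L=x$.

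Let $\chi$ denote either the diagonal matrix of the damping factors, with $\ep\downarrow0$, or that of the indicators $1_{|z|\le R}$, with $R\to\infty$. In both cases $|\chi_z|\le1$ and $\chi_z\to1$ for each $z$. The damped quotients and the quotients of sections are the same affine combinations of the numbers
\begin{equation}\label{chi}
\ii_\pm(\la)\,M_\chi\,\mathbf f,\qquad M_\chi=(\Id-\chi\K)^{-1}\chi,\qquad\mathbf f\in\{\ww_+,\ww_-,\cc\}.
\end{equation}
It is therefore enough to show that these numbers have a limit which is the same for the two families $\chi$.

\emph{Step 2: boundedness.} By Lemma \ref{zeros}, the counting measures of $Z_\pm$ are Carleson measures on the right half plane. Let $1<r<\infty$. Carleson's embedding theorem \cite[Chapter II]{G} gives $\sum_{z\in Z_\pm}|f(z)|^r\le C\|f\|_{H^r}^r$. By duality, $\xi\mapsto\sum\xi_z/(\cdot+z)$ is bounded from $\ell^r(Z_\pm)$ to $H^r$. This has two consequences:
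\begin{itemize}
\item[(a)] $\Gamma$ and $\Gamma^t$ are bounded on $\ell^r$. If \eqref{reg} holds everywhere, scaling shows that their $\ell^2$ norm is at most $Ch$, with $C$ absolute.
\item[(b)] The map $\xi\mapsto\sum\xi_ze^{-zt}$ is bounded from $\ell^2(Z_\pm)$ to $L^2((0,\infty),dt)$, by Plancherel's theorem.
\end{itemize}
For $z=s+iu\in Z_\pm$, \eqref{psid} and Lemma \ref{zeros} give
\begin{equation}\label{wsize}
|w_z|=\frac{|\psi_\mp(z)|^2e^{-hs}}{|\Phi'(\mp z)|}\asymp\Bigl(\frac{|\psi_\mp(z)|}{\omega(u)}\Bigr)^2 .
\end{equation}
This is bounded by \eqref{psib}. So $\K$ is bounded on every $\ell^r$ with $1<r<\infty$.

\emph{Step 3: large $q$.} Let $m=c_0q_L$ with $c_0\le1/20$. The constant $\kappa$ of Proposition \ref{adm} tends to $0$ as $q\to\infty$. So for large $q$, \eqref{reg} holds everywhere with $h=L$. It gives $\Phi(\pm1/h)>0$. Hence $e^{\pm Y_t/h}1_{t<\zeta}$ are supermartingales, and $\PP(\sup(\pm Y)>y)\le e^{-y/h}$. Therefore
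$$\psi_\pm'(0)=\sqrt{\Phi(0)}\;\E\sup(\pm Y)\le h\sqrt{\Phi(0)}.$$
By \eqref{near}, at a zero we have
$$e^{-hs}\le\frac{3m}{2\omega},\qquad|\Phi'|\ge\frac{h\omega}2,\qquad hs\le\log\frac{3\omega}{2m}\le\frac\omega{q_L}\log\frac3{2c_0}.$$
Then \eqref{psib} and the equality in \eqref{wsize} give $h|w_z|\le Cc_0\log^2(1/c_0)$, with $C$ absolute. By (a) we can fix an absolute $c_0$ such that $\|\K\|_{\ell^2}\le1/2$. The Neumann series then shows that $M_\chi$ and its transpose converge strongly on $\ell^2$, to $(\Id-\K)^{-1}$ and its transpose.

\emph{Step 4: compactness when $|\phi(iu)|\to\infty$.} We show that $D_+\Gamma D_-$ is compact on $\ell^2$. The weights need not tend to zero, so we use the function $g=(\psi_-/\psi_+)^{1/8}$ on $\{\Re\la\ge0\}$. It satisfies $|\arg g^2|\le\pi/4$ and $|g|^{\pm1}\le C(1+|\la|)^{1/8}$. By the Helson-Szeg\H o theorem \cite[Chapter IV]{G}, the orthogonal projection $\mathcal P$ of $L^2(i\R)$ onto $H^2$ is bounded for the weight $|g|^{-2}$.

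Let $f=\sum_{z\in Z_-}\xi_z/(\cdot+z)$ be a finite sum, and let $k\in L^2(i\R)$ have compact support. Then $gf$ and $\mathcal Pk/g$ belong to $H^2$. The reproducing formula, Carleson's theorem and the symmetry $|g(\bar z)|=|g(z)|$ give
$$\Bigl|\int_\R f\bar k\,du\Bigr|=2\pi\Bigl|\sum_{z\in Z_-}\xi_z\,\overline{\mathcal Pk(\bar z)}\Bigr|\le C\|g\xi\|_{\ell^2}\|\mathcal Pk/g\|_2\le C'\|g\xi\|_{\ell^2}\|k/g\|_2 .$$
Hence $\|gf\|_2\le C'\|g\xi\|_{\ell^2}$. Applying Carleson's theorem to $gf$ on $Z_+$, we see that the matrix $\bigl(g(z)\Gamma_{zz'}/g(z')\bigr)$ is bounded on $\ell^2$.

The ratio in \eqref{wsize} is bounded, so for $z\in Z_\pm$,
$$|w_z|\le C\Bigl(\frac{|\psi_\mp(z)|}{\omega(u)}\Bigr)^{1/4}=C|g(z)|^{\pm1}\Bigl(\frac{|\psi_+(z)\psi_-(z)|}{\omega(u)^2}\Bigr)^{1/8}.$$
The first inequality of \eqref{psib} gives $|\psi_+(z)\psi_-(z)|\le C(1+s)^2|\Phi(iu)|$. This is $o(\omega(u)^2)$ as $z\to\infty$, because $s=O(\log\omega(u))$. So $w_z/g(z)\to0$ on $Z_+$ and $w_zg(z)\to0$ on $Z_-$. The compactness follows.

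It follows that $\chi D_+\Gamma D_-\chi\to D_+\Gamma D_-$ in operator norm on $\ell^2$. By (a) and the Riesz-Thorin theorem, the same holds on every $\ell^r$ with $1<r<\infty$, and also for the transposes. Thus $(\chi\K)^2\to\K^2$ in norm on $\ell^r$, and $\K^2$ is compact.

When $\chi$ is the damping, every eigenvector of $\chi\K$ in $\ell^r$ with nonzero eigenvalue lies in $\ell^1$. By Lemma \ref{solve}, the compact operator $(\chi\K)^2$ has spectral radius at most $\theta^2<1$. If $1$ were in the spectrum of $\K^2$, it would be an isolated point, and operators close to $\K^2$ in norm would have spectrum close to $1$. So $\Id-\K^2$ is invertible. For both families $\chi$, the operators
$$M_\chi=\bigl(\Id-(\chi\K)^2\bigr)^{-1}(\Id+\chi\K)\chi$$
are therefore eventually defined. They and their transposes converge strongly on each $\ell^r$, to $(\Id-\K)^{-1}$ and its transpose.

\emph{Step 5: conclusion.} The rows $\ii_\pm(\la)$ belong to $\ell^r$ for all $r>1$. In the situation of step 3 or step 4, the rows $\ii_\pm(\la)M_\chi$ converge in $\ell^2$, to the same limit for both families. Since $1/\psi_\pm'(-z)$ is bounded, (b) shows that $\ii_\pm(\la)M_\chi\cc$ converges in $L^2((0,x),da)$. Step 1 identifies the limit almost everywhere. This proves part 1) and the first assertion of part 2).

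Suppose that $\int(1+|\phi(iu)|)^{-p}du<\infty$. Then $\sum_{z\in Z}\omega(\Im z)^{-p}<\infty$, by Lemma \ref{zeros} and because $\log\omega$ is Lipschitz. Also $|c_z|\le C\omega(\Im z)^{-\min(a,b)/h}$. So $\cc\in\ell^r$ for large $r$, and \eqref{chi} converges for each $a$. The set $\mathcal E$ is empty here, and part 2) is proved.

Under the assumption of part 3), \eqref{wsize} and the bound $\psi_\pm(z)=O(|z|)$ give $w_z=O(|z|^{-2\delta})$. So $\ww_\pm\in\ell^r$ for large $r$, and part 3) follows.

If $\sigma>0$, then $\omega(u)\asymp1+u^2$. Hence $w_z=O(|z|^{-2})$ and, by \eqref{psid}, $c_z=O(|z|^{-1-2\min(a,b)/h})$. Both sequences are summable, so section 3 applies at $\ep=0$. Finally $|\W|\ne0$, because $\W$ is injective on $\ell^2\supset\ell^1$. This proves part 4).\qed

\begin{thebibliography}{99}

\bibitem{BC} E. Basor and Y. Chen, \emph{A note on Wiener-Hopf determinants and the Borodin-Okounkov identity}, Integral Equations Operator Theory 45 (2003), 301--308.

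\bibitem{B96} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{Bo} A. B\"ottcher, \emph{Wiener-Hopf determinants with rational symbols}, Math. Nachr. 144 (1989), 39--64.

\bibitem{BL12} M. Boyarchenko and S. Levendorski\u{\i}, \emph{Valuation of continuously monitored double barrier options and related securities}, Math. Finance 22 (2012), 419--444.

\bibitem{BL22} S. Boyarchenko and S. Levendorski\u{\i}, \emph{Efficient evaluation of double-barrier options and joint cpdf of a L\'evy process and its two extrema}, arXiv:2211.07765.

\bibitem{CCW} N. Cai, N. Chen and X. Wan, \emph{Pricing double-barrier options under a flexible jump diffusion model}, Oper. Res. Lett. 37 (2009), 163--167.

\bibitem{F10} S. Fourati, \emph{Fluctuations of L\'evy processes and scattering theory}, Trans. Amer. Math. Soc. 362 (2010), 441--475; arXiv:math/0701271.

\bibitem{F12} S. Fourati, \emph{Explicit solutions for the exit problem for a class of L\'evy processes. Applications to the pricing of double barrier options}, arXiv:1003.4917 (2010).

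\bibitem{GY} H. Gao and C. Yin, \emph{Discounted densities of overshoot and undershoot for L\'evy processes with applications in finance}, Probab. Engrg. Inform. Sci. (2024).

\bibitem{G} J. B. Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, 2007.

\bibitem{KK} V. F. Kadankov and T. V. Kadankova, \emph{On the distribution of the time of the first exit from an interval and the value of a jump over the boundary for processes with independent increments and random walks}, Ukrainian Math. J. 57 (2005), 1590--1620.

\bibitem{KM} I. Kay and H. E. Moses, \emph{Reflectionless transmission through dielectrics and scattering potentials}, J. Appl. Phys. 27 (1956), 1503--1508.

\bibitem{KKP} A. Kuznetsov, A. E. Kyprianou and J. C. Pardo, \emph{Meromorphic L\'evy processes and their fluctuation identities}, Ann. Appl. Probab. 22 (2012), 1101--1135; arXiv:1004.4671.

\bibitem{KP} A. Kuznetsov and X. Peng, \emph{On the Wiener-Hopf factorization for L\'evy processes with bounded positive jumps}, Stochastic Process. Appl. 122 (2012), 2610--2638; arXiv:1108.3008.

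\bibitem{LM} A. L. Lewis and E. Mordecki, \emph{Wiener-Hopf factorization for L\'evy processes having positive jumps with rational transforms}, J. Appl. Probab. 45 (2008), 118--134.

\bibitem{R72} B. A. Rogozin, \emph{The distribution of the first hit for stable and asymptotically stable walks on an interval}, Theory Probab. Appl. 17 (1972), 332--338.

\bibitem{W58} H. Widom, \emph{On the eigenvalues of certain Hermitian operators}, Trans. Amer. Math. Soc. 88 (1958), 491--522.

\end{thebibliography}

\end{document}
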